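\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\begin{document}

\begin{center}
{\Large\textbf{The families of spheres that have\\[1mm] an explicit inversion formula}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all smooth $n$-parameter families of spheres in $\R^n$, $n\ge2$,
for which the spherical Radon transform has a local or
filtration-backprojection inversion formula in some open set. Such a family
contains either a family of spheres tangent to a closed wave front, or an
algebraic family whose equation has only real roots on the pencils of tangent
spheres. No analyticity is assumed, the weights and the order of the formula
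are arbitrary, and a smoothing error is allowed. In each of the two cases we
give an exact formula, which is local in odd dimensions. This solves Gelfand's
problem for smooth real complexes of spheres. It also explains why the
formulas of thermoacoustic tomography are not produced by the
$\kappa$-operator.
\end{abstract}

\section*{Introduction}

The spheres in $\R^n$ depend on $n+1$ parameters, one more than is needed to
reconstruct a function. A measuring system therefore selects an $n$-parameter
family, or \emph{complex}, of spheres. In thermo- and photo-acoustic
tomography the centers lie on a surface. In other modalities the spheres touch
a surface, or the radius is a given function of the center \cite{WQ}. The
problem of describing the complexes that have an explicit inversion formula
goes back to Gelfand; see \cite{GGG}.

Two groups of such formulas are known. The first is obtained by restricting to
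the complex a closed differential form, the $\kappa$-operator. This method,
developed for spheres by Gindikin \cite{Gin} and Goncharov \cite{Gon}, works
for spheres tangent to a submanifold. The second group comes from tomography.
It begins with the formulas of Finch, Patch and Rakesh \cite{FPR}, Xu and Wang
\cite{XW}, Kunyansky \cite{Kun}, and Finch, Haltmeier and Rakesh \cite{FHR}
for centers on a sphere. These were extended to ellipsoids
\cite{Nat,Pal1,Hal}. Palamodov then treated centers on oscillatory algebraic
surfaces \cite{Pal2}, and sections by hyperplanes tangent to an ellipsoid
\cite{Pal3}. The $\kappa$-operator does not account for the second group, and
Kuchment and Kunyansky listed this discrepancy as an open problem
\cite[Section 8.3]{KK}. The converse results known to us concern a formula
fixed in advance. The theory of \cite{Gon} deals with restrictions of a
universal form. Agranovsky and Kunyansky \cite{AK} proved that the universal
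backprojection formula is exact for no closed convex surface of centers other
than an ellipsoid, and asked about the other formulas.

In this paper neither the geometry nor the formula is prescribed. We prove
that exactly two mechanisms produce explicit inversion: tangency and
algebraicity. The main new statement is that there is no third one. The
formula for the tangent case is essentially that of \cite{Gin,Gon}, and the
formula for the algebraic case extends those of \cite{Pal2,Pal3}. In one step
of the converse we pass from moment conditions to algebraicity by means of
Hankel determinants, an idea used by Boman \cite{Bom} for the classical Radon
transform.

The theorem is stated in Section~\ref{formulation}. The two formulas are
derived in Section~\ref{derivation} and specialized in
Section~\ref{particular}. All other geometries are excluded in
Section~\ref{other}, with two algebraic lemmas deferred to the Appendix.

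\section{Formulation of the problem\label{formulation}}

Let $n\ge2$, and let $V$ be the $(n+2)$-dimensional space of real polynomials
\[
m(y)=a|y-x|^2+\xi\cdot(y-x)-s .
\]
Here $x$ is the point of reconstruction; changing $x$ is a linear change of
the coordinates $(\xi,a,s)$. The form $q(m)=|\xi|^2+4as$ does not depend on
$x$. If $q(m)>0$, the zero set of $m$ is a sphere or a plane. We call such an
$m$, taken up to a positive factor, a \emph{sphere}. The projections of
$f\in C_0^\infty(\R^n)$ are
\[
g(m)=\int f(y)\,\delta(m(y))\,dy=q(m)^{-1/2}\int_{m=0}f\,dS .
\]
The function $g$ is smooth, even, and homogeneous of degree $-1$.
Differentiation under the integral gives
\begin{equation}
\Delta g+g_{as}=0. \label{wave}
\end{equation}
Throughout, $\Delta$ and $\nabla$ without a subscript act in $\xi$. We write
$x^\perp=\{m\in V:m(x)=0\}$. The only elements of $x^\perp$ that are not
spheres are the multiples of $P_x(y)=|y-x|^2$.

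A \emph{complex} is a $C^\infty$ embedded hypersurface $M$ in the manifold of
spheres, with $M=-M$. It need not be closed or connected. We denote by $M_x$
the set of spheres of $M$ through $x$. The point $x$ is \emph{regular} if the
function $m\mapsto m(x)$ on $M$ has no critical point in $M_x$. Our goal is to
recover $f(x)$ from $g|_M$.

Spheres not centered at $x$ will be normalized by $\xi=\omega\in\Sn$. Then
$M_x$ lies in the cylinder $\mathcal C=\Sn\times\R$ with coordinates
$(\omega,a)$. Here $\omega$ is the normal to the sphere at $x$ and $2a$ is its
curvature.

The filters we use are the distributions $K_j(s)=(is+0)^{-j-1}$,
$j\in\mathbb Z$. They satisfy $isK_j=K_{j-1}$, $K_j'=-i(j+1)K_{j+1}$, and
\[
K_j(s)=\frac1{j!}\int_0^\infty\lambda^je^{-i\lambda s}\,d\lambda,\qquad j\ge0 .
\]
A \emph{weight} at $x$ is a distribution $w$ on $M$, compactly supported among
the normalized spheres, such that for every $u\in C^\infty(M)$ the
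push-forward $[uw](s)$ of $uw$ under the function $s$ is smooth. For example,
if $x$ is regular, any smooth compactly supported density is a weight, and
$[uw](s)$ is a weighted integral of $u$ over a level set of $s$.

\begin{definition}
The complex $M$ has a \emph{backprojection formula} at $x$ if there are an
integer $N\ge0$, a weight $w$, and a smooth function $\rho$ such that
\begin{equation}
f(x)=\int K_N(s)\,[gw](s)\,ds+\int\rho(y)f(y)\,dy \label{fbp}
\end{equation}
for all smooth $f$ supported in some neighborhood of $x$.
\end{definition}

Nothing is assumed about the dependence of $N$, $w$, $\rho$ on $x$. Lower
order kernels are included by multiplying $w$ by powers of $s$, and the
kernels $K_j(-s)$ are included through the symmetry $m\mapsto-m$. Thus
(\ref{fbp}) covers all finite sums of terms with kernels $\delta^{(j)}(s)$ and
$s^{-j-1}$. Derivatives may be applied to the data or after the
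backprojection. (The Bessel function filter of \cite{Kun} also reduces to such
a kernel; see \cite{Pal1}.) At a regular point (\ref{fbp}) covers \emph{every
local formula}, that is, every representation of $f(x)$ by a distribution on
$M$ with compact support in $M_x$. Indeed, in local coordinates such a
distribution is a finite sum of terms $v_j\otimes\delta^{(j)}(s)$.

A \emph{sheet} of $M$ at $x$ is a part of $M$ of the form
\[
a=p(\omega,s),\qquad\omega\in\Sn,\quad|s|<\delta,
\]
with $p$ smooth. Its \emph{trace} is the component $a=p(\omega,0)$ of $M_x$.
We extend $p$ to a function of $(\xi,s)$, positively homogeneous of degree $1$.
The data on the sheet are $G(\xi,s)=g(\xi,p(\xi,s),s)$.

We say that $M$ is \emph{characteristic} at one of its points if a local
homogeneous defining function $H$ satisfies $|\nabla H|^2+H_aH_s=0$ there.
This form is dual to $q$, so the condition does not depend on $x$. On a sheet
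it reads
\begin{equation}
p_s=|\nabla p|^2. \label{eikonal}
\end{equation}

\begin{definition}
The complex $M$ is of \emph{tangent type} at $x$ if it has a sheet at $x$
satisfying (\ref{eikonal}). It is of \emph{algebraic type} at $x$ if there is
a real homogeneous polynomial $H(\xi,a,s)$ of degree $d\ge1$, with
$H(P_x)\neq0$, such that for $\omega\in\Sn$ and small $s$ the $d$ roots
$a=p_j(\omega,s)$ of $H$ are real and distinct and define sheets of $M$.
\end{definition}

Both conditions are open in $x$. To explain the first name, note that
(\ref{eikonal}) can be solved with any initial function $p(\omega,0)$. Its
characteristics are the lines with directions $(-2\nabla p,-|\nabla p|^2,1)$.
Each of them is a pencil of spheres touching each other at the point
$x-\nabla p/|\nabla p|^2$. As $\omega$ varies, this point describes a closed
wave front, to which all spheres of the sheet are tangent. The front may have
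singularities, have lower dimension, or pass through infinity.

Finally, let
\[
\mathcal BG=\frac{(n-1)!}{(2\pi)^n}\int_{\Sn}\int_\R
K_{n-1}(s)\,G(\omega,s)\,ds\,d\omega .
\]
For the planes $a=0$, Fourier inversion gives Radon's formula
$f(x)=\mathcal B[g(\omega,0,s)]$.

\begin{theorem}\label{main}
Let $M$ be a complex of spheres in $\R^n$, $n\ge2$.

\emph{(i)} Let $f$ be supported sufficiently close to $x$. If $M$ is of
tangent type at $x$, then
\begin{equation}
f(x)=\mathcal B\Big[\Big(1+\frac{s\,\Delta p}{n-1}\Big)G\Big]. \label{tan}
\end{equation}
If $M$ is of algebraic type at $x$, and $G_j$ are the data on the sheets
$p_j$, then
\begin{equation}
f(x)=\frac1d\,\mathcal B\big[G_1+\dots+G_d\big]. \label{alg}
\end{equation}

\emph{(ii)} The points at which $M$ has a backprojection formula, but is of
neither type, form a set of the first Baire category.

Consequently, $M$ has a backprojection formula at all points of some nonempty
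open set if and only if it is of tangent or algebraic type at some point.
\end{theorem}

It suffices to apply (\ref{tan}) and (\ref{alg}) to real $f$, so $K_{n-1}$ may
be replaced there by its real part. This equals $(-1)^{n/2}s^{-n}$ for even
$n$, and $\pi(-1)^{(n-1)/2}\delta^{(n-1)}(s)/(n-1)!$ for odd $n$. Hence in odd
dimensions both formulas are local, and the theorem also classifies the
complexes with a local inversion formula. Singular complexes, such as the
self-intersecting ones that arise for polyhedra \cite{Kun2}, are outside the
scope of the theorem.

\section{Derivation of the formulas\label{derivation}}

In this section we prove part (i) of Theorem~\ref{main}. We put $x=0$. When
$a$ stays bounded and $f$ is supported in a small ball $|y|<\delta_1$, the
function $g(\omega,a,s)$ is smooth for all $s$ and vanishes for
$|s|>2\delta_1$.

\subsection{Tangent type}

Write $\iint$ for integration over $|\xi|=1$, $s\in\R$. Suppose a vector field
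$X(\xi,s)$ is homogeneous of degree $-n$ and vanishes for large $|s|/|\xi|$.
Then $\iint\operatorname{div}_{\xi,s}X=0$. Indeed, after integration in $s$ we
have a field of degree $1-n$ in $\xi$, and its fluxes through concentric
spheres are equal.

Let $K=K_{n-2}(s)$. By (\ref{wave}), the field
\[
(J_\xi,J_a,J_s)=(2K\nabla g,\ Kg_s-K'g,\ Kg_a)
\]
is divergence free. For $0\le t\le1$ put
\[
D_t=\big(J_a-t\nabla p\cdot J_\xi-tp_sJ_s\big)\big|_{a=tp}.
\]
Then $\partial_tD_t=-\operatorname{div}_{\xi,s}\big(p\,(J_\xi,J_s)|_{a=tp}\big)$.
Therefore
\[
\iint D_1=\iint D_0=-2\iint K'g(\omega,0,s)
=2i(n-1)\iint K_{n-1}\,g(\omega,0,s).
\]
On the other hand, (\ref{eikonal}) and the chain rule give
\[
D_1=K\,(G_s-2\nabla p\cdot\nabla G)-K'G,
\]
which involves only the data. Integrating by parts, we obtain
\[
\iint D_1=\iint(2K\Delta p-2K')G=2i\iint K_{n-1}\,(n-1+s\Delta p)\,G .
\]
Comparison of the two expressions, together with Radon's formula, yields
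(\ref{tan}).

\subsection{Algebraic type}

Normalize $H(P_0)=1$. For small $y$ let $s_j$ be the unique small solution of
$s=\omega\cdot y+|y|^2p_j(\omega,s)$. The numbers $\alpha_j=p_j(\omega,s_j)$
are the $d$ roots, for $\xi=\omega$, of the polynomial
\[
h_y(\xi,\alpha)=H(\xi,\alpha,\xi\cdot y+\alpha|y|^2).
\]
For $\xi=\lambda\omega$, $\lambda>0$, integration of the $\delta$-function in
$s$ gives
\begin{gather*}
\sum_j\int e^{-i\lambda s}G_j(\omega,s)\,ds
=\int f(y)e^{-i\xi\cdot y}E_y(\xi)\,dy,\\
E_y(\xi)=\sum_j\frac{e^{-i\lambda|y|^2\alpha_j}}
{1-|y|^2\partial_sp_j(\omega,s_j)} .
\end{gather*}
In particular, $E_y$ is bounded on $\R^n$, uniformly in $y$. Since
$\partial_sp_j=-H_s/H_a$, the denominator equals $\partial_\alpha h_y/H_a$.
Hence
\[
E_y(\xi)=\frac1{2\pi i}\oint e^{-i|y|^2\alpha}\,
\frac{H_a(\xi,\alpha,\xi\cdot y+\alpha|y|^2)}{h_y(\xi,\alpha)}\,d\alpha,
\]
where the contour surrounds all roots. The polynomial $h_y$ is homogeneous,
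and its coefficient of $\alpha^d$ is close to $1$. So its roots are $O(|\xi|)$
for all complex $\xi$, and $E_y$ is entire of exponential type at most
$C|y|^2$. By the Paley--Wiener--Schwartz theorem, $E_y$ is the Fourier
transform of a distribution $\nu_y$ supported in the ball of radius $C|y|^2$.
We take the support of $f$ so small that $C|y|\le1/2$ on it.

Let $\psi$ be a smooth function supported in the unit ball with $\int\psi=1$,
and let $\psi_\varepsilon=\varepsilon^{-n}\psi(\cdot/\varepsilon)$. Then
$\mathcal B[\sum G_j]=\lim_{\varepsilon\to0}\int fk_\varepsilon\,dy$, where
\[
k_\varepsilon(y)=\frac1{(2\pi)^n}\int\hat\psi(\varepsilon\xi)E_y(\xi)
e^{-i\xi\cdot y}\,d\xi=(\psi_\varepsilon*\nu_y)(-y).
\]
This vanishes unless $|y|\le\varepsilon+C|y|^2$, and so it vanishes for
$|y|>2\varepsilon$. Moreover, $E_{\varepsilon z}(\eta/\varepsilon)\to d$
boundedly for fixed $z$ and $\eta$. Therefore
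$\varepsilon^nk_\varepsilon(\varepsilon z)\to d\,\psi(-z)$ boundedly on
$|z|\le2$. The limit is thus $d\,f(0)$, which proves (\ref{alg}).

\subsection{Functions with large support}

For a hyperbolic polynomial the region where (\ref{alg}) holds can be given
explicitly. The residue argument below follows Palamodov \cite{Pal2}.

Recall that $H$ is \emph{hyperbolic} with respect to $P_x$ if $H(P_x)\ne0$ and
$t\mapsto H(m+tP_x)$ has only real roots for every $m\in V$. Let $\Gamma$ be
the component of $\{H\ne0\}$ containing $P_x$. It is known
\cite[Section 3]{ABG} that $H$ is then hyperbolic with respect to every
$e\in\Gamma$, and that $\partial_eH\ne0$ at each real zero of $H$ where
$dH\neq0$.

\begin{proposition}\label{large}
Let $H$ be hyperbolic with respect to $P_x$, let $M$ consist of all spheres
with $H=0$, and suppose $dH\ne0$ on $M$. Let $U$ be the set of $y$ such that
$P_y\in\Gamma$ and $\Gamma$ meets $x^\perp\cap y^\perp$. Then \emph{(\ref{alg})}
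holds for all $f\in C_0^\infty(U)$. Here $s$ runs over $\R$, and $G_j=0$ at
roots that are not spheres.
\end{proposition}

\begin{proof}
The spheres of $M$ that meet $\operatorname{supp}f$ form a compact set, since
$H(P_y)\ne0$ on $U$. By what is already proved, it suffices to show that the
kernel of (\ref{alg}) vanishes at each $y\in U$, $y\ne x$. Choose
$e\in\Gamma\cap x^\perp\cap y^\perp$. Since $\partial_eH\neq0$, the functions
$H$, $m(x)$, $m(y)$ have independent differentials at their nonzero common
zeros. So the kernel is smooth near $y$. Up to a constant, it is the integral
of the homogeneous distribution $K_{n-1}(s)|H_a|\delta(H)$ over the rays of
$y^\perp$.

Integrate first along the lines parallel to $e$, on which $s$ is constant. At
the roots, $H_a$ and $\partial_eH$ have the same sign, because $\Gamma$ is
connected. By the residue theorem the sum of $H_a/\partial_eH$ over the roots
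is the constant $H_a(e)/H(e)$. What remains is a multiple of
$\int_{\Sn}K_{n-1}(v\cdot\theta)\,d\theta$ with $v\ne0$. This is the plane
wave expansion of a multiple of $\delta(v)$, so it is zero.
\end{proof}

\section{Particular cases\label{particular}}

\subsection{Centers on a surface}

Let $M$ consist of the spheres centered on a smooth closed convex surface $S$
surrounding $x$. The sphere with center $z$ and radius $r$ has coordinates
\[
\omega=\frac{x-z}{|x-z|},\qquad a=\frac1{2|x-z|},\qquad
s=\frac{r^2-|x-z|^2}{2|x-z|},
\]
or their negatives. Thus there are two sheets. The equation of $M$ involves
only $z=x-\xi/(2a)$, so $M$ is nowhere characteristic. If $S$ is an ellipsoid,
then $M$ is of algebraic type with $d=2$, and the set $U$ of
Proposition~\ref{large} is the whole interior of $S$. For $n=3$, formula
(\ref{alg}) becomes
\[
f(x)=-\frac1{8\pi^2}\operatorname{div}_x\int_S\mathbf n(z)
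\Big(\frac1r\frac{\partial}{\partial r}\frac{I(z,r)}r\Big)
\Big|_{r=|x-z|}dS(z),
\]
where $I(z,r)$ is the spherical integral of $f$ and $\mathbf n$ is the inner
normal. This is the formula of \cite{XW,Kun,Nat}. Conversely, by
Proposition~\ref{point} below, any backprojection formula at one interior
point forces $S$ to be a quadric.

This answers the question in \cite{KK}. The closed form used in Section 2.1
reduces to the data when $M$ is characteristic, and it uses a single sheet.
The thermoacoustic formulas rest instead on a cancellation between sheets,
namely on the fact that the sum $E_y$ is entire.

\subsection{Prescribed radii}

Let $M$ consist of the spheres with center $z\in\R^n$ and radius $r(z)>0$,
where $r$ is smooth and $\sup|\nabla_zr|<1$; compare \cite{WQ}. Such a complex
could be characteristic only where $|\nabla_zr|=1$. The equation
$t=r(x-t\omega)$ has exactly one solution, so there are again two sheets. By
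Theorem~\ref{main}, a backprojection formula exists in some open set if and
only if the spheres meeting some open set satisfy a nontrivial quadratic
equation in $z$ and $|z|^2-r^2$. An example is $r^2=r_0^2+\Lambda z\cdot z$
with a symmetric matrix $0\le\Lambda<I$. For $\Lambda=0$ these are the spheres
of a fixed radius studied by John \cite{John}, and $U$ is the ball
$|y-x|<2r_0$.

\subsection{Further examples}

Let $h(\xi,a)$ be a form of degree $d$, monic in $a$, with simple real roots
for $\xi\ne0$. Then $H=h+sH_1$ defines a complex of algebraic type for
\emph{every} real form $H_1$ of degree $d-1$. Such an $H$ need not be
hyperbolic, as $H=a^2+s^2-|\xi|^2$ shows. We also note that a conformal change
of the metric only multiplies $f$ by a positive function. So
Theorem~\ref{main} applies equally to complexes of spheres in $\mathbb S^n$
and in hyperbolic space.

\section{Absence of formulas in other geometries\label{other}}

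We now prove part (ii) of Theorem~\ref{main}. Most of the work concerns a
single point.

\begin{proposition}\label{point}
Suppose $M$ has a backprojection formula at a regular point $x$. Then at least
one of the following holds.

\emph{(A)} There are sheets $p_1,\dots,p_d$ at $x$, $d\ge1$, with disjoint
traces, such that $\prod_j\big(a-p_j(\xi,0)\big)$ is a polynomial in
$(\xi,a)$.

\emph{(T)} There is a sheet at $x$ along whose trace $M$ is characteristic.
\end{proposition}

We put $x=0$. By regularity, $M_x$ is an embedded hypersurface in $\mathcal C$,
and any smooth graph over $\Sn$ contained in $M_x$ is the trace of a sheet. We
shall attach to the formula a distribution $T$ supported in $M_x$. Case (A)
will occur if $T\ne0$, and case (T) if $T=0$.

\subsection{Moment identities}

For $\psi\in C^\infty(\mathcal C)$ put $\langle W_s,\psi\rangle=[\psi w](s)$.
By the closed graph theorem, $u\mapsto[uw]$ is continuous from $C^\infty(M)$
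to $C^\infty(\R)$. So $W_s$ is a smooth family of distributions on
$\mathcal C$, and $[uw](s)=\langle W_s,u(\cdot,\cdot,s)\rangle$. Write its
Taylor series as
\[
W_s\sim\sum_{\nu\ge0}(is)^\nu W^\nu,\qquad\text{and set}\quad
\varphi_j=W^{N-j}/j!,\quad0\le j\le N .
\]
Let $Z$ be the union of the supports of the $\varphi_j$. It is a compact
subset of $M_x$. We identify subsets of $\mathcal C$ with the cones they
generate in $(\R^n\setminus0)\times\R$. We extend $\varphi_j$ to the
distribution $\Phi_j(\xi,a)$, homogeneous of degree $j-n$, given by
\[
\langle\Phi_j,u\rangle=\Big\langle\varphi_j,
\int_0^\infty\lambda^ju(\lambda\omega,\lambda a)\,d\lambda\Big\rangle .
\]
Its moments are the distributions on $\R^n\setminus0$
\[
\mu_{j,k}(\xi)=\frac1{k!}\int a^k\Phi_j(\xi,a)\,da .
\]
In the sums below, terms with $k<0$ are omitted.

\begin{lemma}\label{moments}
We have $N\ge n-1$, and on $\R^n\setminus0$
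\begin{equation}
\sigma_l:=\sum_{j=0}^N(i\Delta)^{j+l}\mu_{j,j+l}=
\begin{cases}(2\pi)^{-n},&l=1-n,\\0,&l\ne1-n.\end{cases} \label{sigma}
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in C_0^\infty(\R^n)$ have projections $g$. The projections of
$f(y/\varepsilon)$ are $\varepsilon^{n-1}g(\omega,\varepsilon a,s/\varepsilon)$.
For small $\varepsilon>0$, formula (\ref{fbp}) therefore gives
\[
f(0)=\varepsilon^{n-1-N}\int K_N(s)\big\langle W_{\varepsilon s},
g(\omega,\varepsilon a,s)\big\rangle\,ds
+\varepsilon^n\int\rho(\varepsilon y)f(y)\,dy .
\]
Both integrals are smooth functions of $\varepsilon$ near $0$. Hence
$N\ge n-1$. The Taylor series of the first integral is
\[
\sum_{\nu,k\ge0}\frac{\varepsilon^{\nu+k}}{k!}\int K_{N-\nu}(s)
\big\langle W^\nu,a^k(\partial_a^kg)(\omega,0,s)\big\rangle\,ds .
\]

Fix $l\ge-N$, choose $L$ with $2L>N+l$, and take $f=\Delta_y^Lf_0$ with
$f_0\in C_0^\infty(\R^n)$. Then $f$ annihilates all polynomials of degree less
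than $2L$, so the term containing $\rho$ is $O(\varepsilon^{n+2L})$. We
compare the coefficients of $\varepsilon^{n-1+l}$, for which $\nu+k=N+l$.

If $\nu>N$, then $K_{N-\nu}$ is a polynomial. The corresponding term is the
integral of $f$ against a polynomial of degree less than $\nu+k$, and it
vanishes. If $\nu=N-j$ with $j\geq0$, then $k=j+l$. Since
\[
\int e^{-i\lambda s}(\partial_a^kg)(\omega,0,s)\,ds
=\lambda^k\big((i\Delta)^k\hat f\,\big)(\lambda\omega),
\]
the corresponding term is
\[
\frac1{k!}\Big\langle\varphi_j,\ a^k\int_0^\infty\lambda^{j+k}
\big((i\Delta)^k\hat f\,\big)(\lambda\omega)\,d\lambda\Big\rangle .
\]
The sum of these terms is $f(0)=(2\pi)^{-n}\int\hat f$ if $l=1-n$, and $0$
otherwise. By continuity this holds for all Schwartz functions $f_0$. In
particular it holds for every $\hat f\in C_0^\infty(\R^n\setminus0)$, which is
(\ref{sigma}).
\end{proof}

Now define
\begin{equation}
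T=\sum_{j=0}^N(-\partial_a)^{N-j}(i\Delta)^j\Phi_j . \label{T}
\end{equation}
It is supported in $Z$ and homogeneous of degree $-n-N$. For $k\ge0$ and
$l=k-N$, its moment
\[
t_k(\xi)=\int a^kT\,da=k!\sum_j(i\Delta)^j\mu_{j,j+l}
\]
is homogeneous of degree $l+1-n$. We apply (\ref{sigma}). If $l\le0$, then
$t_k=k!(i\Delta)^{-l}\sigma_l=0$. If $l>0$, then
$(i\Delta)^lt_k=k!\,\sigma_l=0$.

For a spherical harmonic $Y_b$ of degree $b$ we have
\[
\Delta\big(|\xi|^cY_b\big)=(c-b)(c+b+n-2)\,|\xi|^{c-2}Y_b .
\]
Thus $\Delta^l$ annihilates $|\xi|^{l+1-n}Y_b$ only if $b=l+1-n-2j$ or
$b=2j+1-l$ for some $0\le j<l$. In both cases $b<l$. We conclude that
\begin{equation}
t_k|_{\Sn}\ \text{is a polynomial of degree at most }k,\qquad k\ge0 .
\label{poly}
\end{equation}

\subsection{The case $T\ne0$}

We regard $T$ as a distribution on $\mathcal C$. Its real and imaginary parts
satisfy (\ref{poly}), and so do their even and odd parts under
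$(\omega,a)\mapsto(-\omega,-a)$. All of these are supported in the compact set
$Z'=Z\cup(-Z)\subset M_x$. We may therefore assume that $T$ is real, nonzero,
and of parity $(-1)^\beta$, with $\beta\in\{0,1\}$. Then $t_k|_{\Sn}$ has
parity $(-1)^{k+\beta}$. It is the restriction of a homogeneous polynomial of
degree $k+\beta$, which we now denote by $t_k(\xi)$. These polynomials are not
all zero, since $T$ has compact support. Consider the formal series
\[
c(\xi,\zeta)=\sum_{k\ge0}t_k(\xi)\,\zeta^{-k-1}.
\]

By Sard's theorem, almost every $\omega_0$ is a regular value of the
projection $M_x\to\Sn$. Over a neighborhood of such an $\omega_0$, the set
$Z'$ lies in finitely many smooth graphs $a=a_j(\omega)$, with
$(\omega_0,a_j(\omega_0))\in Z'$. Since $T$ has finite order, some power
$D(\omega,a)$ of $\prod_j(a-a_j(\omega))$ satisfies $DT=0$ over this
neighborhood. Taking moments of $DT$, we see that
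$D(\omega,\zeta)c(\omega,\zeta)$ contains no negative powers of $\zeta$. In
other words, the sequence $t_k(\omega)$ satisfies a linear recurrence of fixed
length.

By Lemma~\ref{rational} of the Appendix, $c=A/B$, where $A$ and $B$ are
coprime homogeneous polynomials and $B$ is monic in $\zeta$ of positive degree.
Let $\omega_0$ be a regular value at which the resultant of $A$ and $B$ is
nonzero. Then $B(\omega_0,\cdot)$ divides $D(\omega_0,\cdot)$. So each root
$a$ of $B(\omega_0,\cdot)$ is real, and $(\omega_0,a)\in Z'$. Such $\omega_0$
are dense, $B$ is monic, and $Z'$ is closed. Hence the same is true for every
$\omega\in\Sn$.

Let $h$ be a monic irreducible factor of $B$ over $\R$, with roots
$p_1(\omega)\le\dots\le p_d(\omega)$. The roots are continuous, and their
graphs lie in the $(n-1)$-dimensional manifold $M_x$. By invariance of domain,
each graph is a connected component of $M_x$. Two graphs that meet would
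coincide, and this is impossible since the discriminant of $h$ is not
identically zero. So the roots are simple, hence smooth, and (A) holds.

\subsection{The case $T=0$}

\emph{Step 1: $Z$ separates the two ends of $\mathcal C$.}
Let $|a|<a_0$ on $Z$, and let $\mathcal I$ denote integration in $a$ from
$-\infty$. Put
\[
\Theta_k=\sum_{j=k}^N(-i\Delta)^{j-k}\,\mathcal I^{\,j-k+1}\Phi_j,
\quad0\le k\le N,\qquad\Theta_{N+1}=0 .
\]
Then $\Theta_0=(-1)^N\mathcal I^{N+1}T=0$, and
$\partial_a\Theta_k=\Phi_k-i\Delta\Theta_{k+1}$. Outside $Z$ it follows that
\[
\partial_a^{N+1}\Theta_k=0,\qquad
(-i\Delta)^k\Theta_k=\partial_a^k\Theta_0=0 .
\]
Hence $(\Delta+\partial_a^2)^{2N+1}\Theta_k=0$, so $\Theta_k$ is real analytic
outside $Z$.

For $a<-a_0|\xi|$ we have $\Theta_k=0$. For $a>a_0|\xi|$, $\Theta_k$ is a
polynomial in $a$ whose constant term is $\sigma_{-k}$. By (\ref{sigma}), this
term is nonzero for $k=n-1$. So the two ends lie in different components of
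$\mathcal C\setminus Z$.

\emph{Step 2: $Z$ contains a component of $M_x$.}
Each point of $M_x$ has arbitrarily small neighborhoods that $M_x$ divides
into two connected halves. Let $\Sigma$ be the set of points for which the
halves lie in different components of $\mathcal C\setminus Z$. Then $\Sigma$
is open and closed in $M_x$, and $\Sigma\subset Z$. If $\Sigma$ were empty,
the labeling of the points of $\mathcal C\setminus Z$ by their components
would extend to a locally constant function on $\mathcal C$, contrary to
Step~1. So $Z$ contains a component $\gamma$ of $M_x$. It is compact, being
closed in $Z$.

\emph{Step 3: $M$ is characteristic at those points of $Z$ where
$M_x\to\Sn$ is a local diffeomorphism.}
Near such a point $M$ is a graph $a=p(\xi,s)$. Thus locally
$W_s=v_s(\omega)\,\delta(a-p(\omega,s))$, where $v_s\sim\sum(is)^\nu v^\nu$ is
a smooth family of distributions on a small open set $\Omega\subset\Sn$.
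Suppose that $p_s\neq|\nabla p|^2$ at $s=0$ throughout $\Omega$.

Let $\nu$ be the first index for which $v^\nu$ is not identically zero on
$\Omega$. Since the point belongs to $Z$, we have $N'=N-\nu\ge0$. Locally,
$\varphi_j=0$ for $j>N'$, while for $j\le N'$
\[
\varphi_j=\frac{v^\nu\,(ip_s)^{N'-j}}{j!\,(N'-j)!}\,
\delta^{(N'-j)}(a-p)+\text{lower derivatives of }\delta(a-p).
\]
Substitute this into (\ref{T}). On $|\xi|=1$, the coefficient of the highest
derivative $\delta^{(N+N')}(a-p)$ is
\[
v^\nu\sum_{j=0}^{N'}\frac{(-1)^{N-j}(i|\nabla p|^2)^j(ip_s)^{N'-j}}
{j!\,(N'-j)!}
=\frac{(-1)^Ni^{N'}}{N'!}\,\big(p_s-|\nabla p|^2\big)^{N'}v^\nu .
\]
This is not zero, which contradicts $T=0$.

\emph{Step 4: $\gamma$ is a graph.}
Let $H$ be a local homogeneous defining function of $M$, and let $\gamma'$ be
the open subset of $\gamma$ where $H_a\ne0$. It is not empty, since it
contains the points where $a$ attains its maximum on $\gamma$. By Step~3,
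$|\nabla H|^2+H_aH_s=0$ on the closure of $\gamma'$. If $H_a$ vanished at a
point of this closure, then so would $\nabla H$, contrary to the regularity of
$x$. Hence $\gamma'=\gamma$, and $\gamma\to\Sn$ is a finite covering. The
highest point in each fiber gives a continuous section of this connected
covering. Thus $\gamma$ is a smooth graph, and (T) holds. This proves
Proposition~\ref{point}.

\subsection{Varying the point of reconstruction}

The points that are not regular are the critical values of the projection
$\{(m,x)\in M\times\R^n:m(x)=0\}\to\R^n$. They form a $\sigma$-compact set of
measure zero, hence a set of the first category.

Fix a countable base of the topology of $M$. Let $\gamma$ be the trace of a
sheet at $x_0$. Choose a relatively compact finite union $O$ of basic sets
such that $\gamma\subset O$ and $\overline O\cap M_{x_0}=\gamma$. By the
implicit function theorem, there is a ball $U\ni x_0$, with rational center
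and radius, such that for $x\in U$ the set $O\cap M_x$ is the trace of a sheet
at $x$ and depends smoothly on $x$. Only countably many pairs $(O,U)$ arise in
this way.

By Proposition~\ref{point}, the regular points with a backprojection formula
are therefore covered by countably many sets $F$ of the following two kinds.
\begin{enumerate}
\item $F$ is the set of $x\in U$ such that $M$ is characteristic along
$O\cap M_x$.
\item We are given $O_1,\dots,O_d$ and a common ball $U$ on which the
corresponding traces $a=p_{j,x}(\xi)$ are disjoint. Then $F$ is the set of
$x\in U$ such that $h_x(\xi,a)=\prod_j(a-p_{j,x}(\xi))$ is a polynomial.
\end{enumerate}
Each $F$ is closed in $U$. For the second kind this holds because the forms of
degree $d$ make up a finite-dimensional space. So the non-interior points of
$F$ form a nowhere dense set.

Let $x_0$ be an interior point of $F$. For the first kind, $M$ is
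characteristic at all spheres of $O$ that pass near $x_0$. These form a
neighborhood of the trace, so $M$ is of tangent type at $x_0$. For the second
kind, Lemma~\ref{glue} of the Appendix gives a form $H$ on $V$ whose
restriction to $x^\perp$ is a nonzero multiple of $h_x$ for all $x$ near
$x_0$. The spheres with $H=0$ that pass near $x_0$ then belong to $M$, so $M$
is of algebraic type at $x_0$.

This proves (ii). The last assertion of Theorem~\ref{main} follows from
Baire's theorem and the openness of the two types.

\section*{Appendix}

Here we prove the two algebraic facts used in Section~\ref{other}. The first
is a version of the classical lemmas of Kronecker and Fatou on rational power
series.

\begin{lemma}\label{rational}
Let $t_k\in\R[\xi]$, $k\geq0$, be homogeneous of degree $k+\beta$ and not all
zero. Suppose that for each $\omega$ in an open subset of $\Sn$ the sequence
$t_k(\omega)$ satisfies a linear recurrence of a fixed length $L$. Then
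$c=\sum t_k\zeta^{-k-1}$ equals $A/B$, where $A,B\in\R[\xi,\zeta]$ are coprime
and homogeneous, and $B$ is monic in $\zeta$ of positive degree.
\end{lemma}

\begin{proof}
The minors of order $L+1$ of the Hankel matrix $(t_{j+k})$ are homogeneous
polynomials. They vanish on an open subset of $\Sn$, hence identically. So the
first $L+1$ columns are linearly dependent over $\R[\xi]$, which means that
$c$ is rational. Write $c=A/B$ in lowest terms. Since $c$ is homogeneous, so
are $A$ and $B$. Since $c\ne0$ contains only negative powers of $\zeta$, the
degree of $B$ in $\zeta$ is positive.

We work in the ring $\mathcal L=\R[\xi]((1/\zeta))$. The resultant
$R(\xi)\ne0$ has the form $A_1A+B_1B$ with polynomials $A_1$, $B_1$. Hence
$BE=R$, where $E=A_1c+B_1\in\mathcal L$. No prime $\pi$ of $\R[\xi]$ divides
$B$, for it would also divide $A=Bc$. The ring $\mathcal L/\pi\mathcal L$ has
no zero divisors, so the prime factors of $R$ can be divided out of $E$ one at
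a time. Thus $B$ is invertible in $\mathcal L$. Its leading coefficient in
$\zeta$ is therefore a constant, which we normalize to $1$.
\end{proof}

\begin{lemma}\label{glue}
Let $O$ be a relatively compact set of spheres. For $x$ near $x_0$, let
$h_x(\xi,a)$ be a real form of degree $d$ on $x^\perp$, monic in $a$ and
continuous in $x$. Suppose that its roots are real and simple for $\xi\ne0$,
and that its nonzero real zeros are exactly the spheres of $O$ through $x$.
Then there is a form $H$ of degree $d$ on $V$ such that $H|_{x^\perp}$ is a
nonzero multiple of $h_x$ for all $x$ near $x_0$.
\end{lemma}

\begin{proof}
We first show that $h_x$ and $h_{x'}$ are proportional on
$x^\perp\cap x'^\perp$, for distinct $x,x'$ in a small ball around $x_0$. This
subspace contains $e'(y)=(y-x)\cdot(y-x')$, which is close to $P_{x_0}$. So
$h_x(e')\neq0$ and $h_{x'}(e')\ne0$. Simple real roots persist under small
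perturbations, and $\Sn$ is compact. Hence $h_x$ has $d$ distinct real zeros
on every line in $x^\perp$ that is parallel to $e'$ and misses the origin. On
such lines in $x^\perp\cap x'^\perp$, the form $h_{x'}$ has the same zeros.
Therefore $h_x/h_x(e')=h_{x'}/h_{x'}(e')$ on $x^\perp\cap x'^\perp$.

Next choose a sphere $e$ through $x_0$, so small that it lies in this ball and
does not belong to $O$. Choose distinct points $x_1,\dots,x_{d+1}$ on $e$,
different from $x_0$. The forms $h_j=h_{x_j}/h_{x_j}(e)$ agree on the pairwise
intersections of their domains. Put $\ell_j(m)=m(x_j)$, and note that the
evaluations at any three distinct points are linearly independent on $V$.

We construct $H$ by induction, starting with any extension of $h_1$. Suppose a
form $H_k$ of degree $d$ extends $h_1,\dots,h_k$, where $k\le d$. On
$x_{k+1}^\perp$ the difference $h_{k+1}-H_k$ vanishes on $k$ distinct
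hyperplanes. So it equals $\ell_1\cdots\ell_kR_k$ for some form $R_k$. We
extend $R_k$ to $V$ and put $H_{k+1}=H_k+\ell_1\cdots\ell_kR_k$. Then
$H=H_{d+1}$ extends all the $h_j$, and $H(e)=1$.

Now let $x$ be close to $x_0$. On $x^\perp\cap x_j^\perp$ we have $h_x=c_jH$
with a constant $c_j$. Each subspace $x^\perp\cap x_j^\perp\cap x_k^\perp$
contains an element close to $e$, at which $H\ne0$. So all $c_j$ are equal to
one constant $c$. The form $h_x-cH$ of degree $d$ vanishes on $d+1$ distinct
hyperplanes of $x^\perp$. Hence $h_x=cH|_{x^\perp}$, and $c\ne0$.
\end{proof}

\end{document}
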